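# Non-abelian localization and $[Q,R]=0$ by separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the non-abelian localization theorem of Paradan and Vergne. We then deduce the Meinrenken–Sjamaar $[Q,R]=0$ theorem, including singular reductions and all quasi-regular values. A positivity lemma in Hilbert space identifies each localized index with the $L^2$-index of a Dirac operator on a normal bundle. The variables in that operator separate, so its kernel can be written down.

## 1. Introduction

### The theorems

Let $K$ be a compact Lie group, and identify $\mathfrak k^*$ with $\mathfrak k$ by an invariant inner product. Write $Y\cdot m=\frac{d}{dt}\big|_0e^{tY}m$, and write $K_m$, $\mathfrak k_m$ for stabilizers. We say that $Y$ has *weight* $w$ on a vector if it multiplies that vector by $iw$. All maps, bundles, metrics and connections are equivariant, connections preserve metrics, and tensor products are graded.

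A *Clifford bundle* is a graded Hermitian bundle $E$ with an odd skew-adjoint action of tangent vectors such that $c(u)^2=-|u|^2$. For a Hermitian bundle $N$, the bundle $\wedge N$ is an irreducible Clifford module over $N$, with $c(u)=u\wedge{}-(u\wedge{})^*$. It can therefore be factored out of any Clifford module over $N$.

For $\Phi:M\to\mathfrak k$, put $\kappa_\Phi(m)=\Phi(m)\cdot m$, which is minus the Kirwan field of [PV]. Let $Z_\Phi$ be its zero set, and let $Z$ be a compact, relatively open subset of $Z_\Phi$. Near $Z$, the symbol $c(\nu+\kappa_\Phi):E^+\to E^-$ is transversally elliptic. Its index is denoted
$$Q_K(M,E,Z,\Phi)\in\hat R(K),$$
and $q_K(M,E,Z,\Phi)$ denotes the multiplicity of the trivial representation in it.

We call $\Phi$ a *moment map* if $d\langle\Phi,Y\rangle=\Omega(Y\cdot m,\cdot)$ for a closed invariant two-form $\Omega$, possibly degenerate.

For $\beta\in\mathfrak k$, let $M^\beta$ be the zero set of $m\mapsto\beta\cdot m$, with normal bundle $N$. Put
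$$H=K_\beta,\qquad \mathfrak q=\mathfrak h^\perp,\qquad Z'_\beta=M^\beta\cap\Phi^{-1}(\beta),\qquad Z_\beta=KZ'_\beta .$$
Give $N$ and $\mathfrak q$ the complex structure $J_\beta=\beta(-\beta^2)^{-1/2}$, for which the weights of $\beta$ are positive. Define a Clifford bundle $E_\beta$ on $M^\beta$ by $E|_{M^\beta}=E_\beta\otimes\wedge\overline N$.

**Theorem A** ([PV, §8]). *Let $\Phi$ be a moment map on an even-dimensional $K$-manifold $M$, with $Z_\Phi$ compact, and let $E$ be a Clifford bundle. Neither $K$ nor $M$ need be connected, and $M$ need not be compact.*

1. *$Z_\Phi$ is a finite disjoint union of sets $Z_\beta$, and*
$$Q_K(M,E,Z_\Phi,\Phi)=\sum_\beta Q_K(M,E,Z_\beta,\Phi).$$
*If $M$ is compact, this is the equivariant index of the Dirac operator of $E$.*
2. *For $\beta\ne0$,*
$$Q_K(M,E,Z_\beta,\Phi)=\operatorname{Ind}_H^K\Big(Q_H(M^\beta,E_\beta\otimes\operatorname{Sym}N,Z'_\beta,\Phi)\otimes\wedge\mathfrak q\otimes\wedge\overline{\mathfrak q}\Big).$$
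3. *Suppose $0$ is a regular value. Write $E|_{Z_0}=E_{\rm red}\otimes\wedge\mathfrak k_{\mathbb C}$, where $\mathfrak k$ is tangent to the orbits and $i\mathfrak k$ is identified with the normal bundle by $d\Phi$. The multiplicity of an irreducible representation $V$ in $Q_K(M,E,Z_0,\Phi)$ is the index of the Dirac operator of $E_{\rm red}\otimes V^*$ on the orbifold $Z_0/K$.*

Now let $M$ be compact and $\Omega$ symplectic, with a compatible almost complex structure $J$. For a line bundle $L$, let $RR_K(M,L)$ be the index of the Dirac operator of $\wedge_JTM\otimes L$. Call $L$ a *moment bundle* if each $Y\in\mathfrak k_m$ has weight $\langle\Phi(m),Y\rangle$ on $L_m$. A value $a\in\Phi(M)$ is *quasi-regular* if all orbits in $\Phi^{-1}(Ka)$ have the same dimension. In that case $M_a=\Phi^{-1}(a)/K_a$ is a symplectic orbifold. Let $T$ be a maximal torus of $K$.

**Theorem B** ([MS], in the form of [PV, §12]). *Let $K$ and $M$ be compact and connected, and let $L$ be a moment bundle. Let $m_\mu$ be the multiplicity in $RR_K(M,L)$ of the irreducible representation $V_\mu$ of highest weight $\mu$. If $\mu\notin\Phi(M)$, then $m_\mu=0$. Otherwise, for every quasi-regular value $a\in\mathfrak t$ close enough to $\mu$,*
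$$L_{a,\mu}=\big(L|_{\Phi^{-1}(a)}\otimes\mathbb C_{-\mu}\big)/K_a$$
*is an orbifold line bundle on $M_a$, and $m_\mu=RR(M_a,L_{a,\mu})$.*

Every point near $\mu$ is conjugate to a point of $\mathfrak t$ near $\mu$. Taking $a\in\mathfrak t$, as in [PV], ensures that $K_a\subset K_\mu$.

### Earlier proofs

Theorem A goes back to Witten [W] and Paradan [P]. The proof in [PV] uses the free-action, multiplicative and induction properties of the transversal index. It also uses the Bott symbol and Atiyah's computation of a transversal index on $\mathbb C^n$. Rodsphon [R] gave a conceptually simpler proof, which rests on Kasparov's transversal index theorem in KK-theory. Song [S] has a version in K-homology.

The regular case of Theorem B was conjectured by Guillemin and Sternberg [GS1] and proved by Meinrenken [M]. The general case was proved in [MS] by symplectic cutting. The proof in [PV] combines Theorem A with further induction formulas, symplectic cross-sections and the non-abelian convexity theorem. Tian and Zhang [TZ1, TZ2] treat regular values $a$ by Bismut–Lebeau analytic localization. Szenes–Vergne [SV] and Loizides [L] together treat weakly regular values $a$, using fixed point formulas, partition functions, stationary phase and Kawasaki's index formula.

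### What is new

The theorems are known; the proof is new, and it uses none of the machinery just listed. It has two main steps.

- **Lemma 2.** The localized index is the $L^2$-index of a Dirac operator with potential $ic(\lambda)$, where $\lambda$ need only have a large positive component along $\kappa_\Phi$ at infinity. For $\lambda$ a multiple of $\kappa_\Phi$, this is a form of Braverman's index theorem [B]; see also [LRS]. We prove it directly from one inequality.
- **Lemma 3.** Since $\lambda$ need not be tangent to the orbits, we can choose it so that the variables separate exactly. One Gaussian computation then gives the terms $\beta\neq0$, the regular zero level and the quasi-regular zero level. No asymptotic analysis is needed.

Several ideas are borrowed. Lemma 1 is an elementary form of the positivity criterion of Connes–Skandalis [CS] and Kucerovsky [Ku]. The fact that orbit derivatives have order zero on invariant sections is the starting point of [TZ1]. The deformations of $\Phi$ and the weight comparison in Lemma 6 are adapted from [P, PV]. The statement about local minima of $|\Phi|^2$, which we reprove, is due to Kirwan [Ki]. The final shift follows [TZ2, PV].

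### What is quoted

From transversal index theory we use only the facts that make $Q_K$ well defined [A, Lectures 1–3]. Let $T_K^*M$ be the set of covectors that vanish on the orbits.

- A symbol invertible on $T_K^*M$ outside a compact set has an index in $\hat R(K)$. This index is additive and homotopy invariant, satisfies excision, and extends the elliptic index.
- Represent the symbol by a pseudodifferential operator of order zero that is a unitary bundle map outside a compact set. This operator is Fredholm on each isotypic part of $L^2$, and these Fredholm indices define the index of the symbol.

Our convention is that $\partial_j$ has symbol $i\nu_j$. The multiplicity of $V$ in $Q_K(M,E,Z,\Phi)$ is $q_K(M,E\otimes V^*,Z,\Phi)$. The first fact has the following consequence.

**(H)** $Q_K(M,E,Z,\Phi)$ depends only on the data near $Z$. It is unchanged when the metric, $E$ and $\Phi$ are deformed, provided that $Z$ remains the zero set of $\kappa_\Phi$ in a fixed neighbourhood.

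We also use elliptic regularity, Rellich's lemma and Gårding's inequality. Theorem B needs, in addition, elementary Morse theory and three classical results stated where they are used: the local normal form, the Darboux–Weinstein theorem and the Borel–Weil–Bott theorem.

## 2. The localized index as an $L^2$-index

For an odd operator $D$, let $\operatorname{ind}D$ be the dimension of the even part of $\ker D$ minus that of the odd part. The letter $C$ denotes various positive constants.

**Lemma 1.** *Let $D$ and $P$ be odd self-adjoint operators on a graded Hilbert space. Suppose that $D$ has compact resolvent, that $P$ is bounded and Fredholm, and that*
$$\operatorname{Re}\langle Ds,Ps\rangle\ge-C\|s\|^2\qquad(s\in\operatorname{dom}D).$$
*Then $\operatorname{ind}D=\operatorname{ind}P$.*

*Proof.* By adding a finite-dimensional graded space on which both operators vanish, we may assume $\operatorname{ind}P=0$. Then $P+G$ is invertible for some odd self-adjoint $G$ of finite rank. Since invertibility is an open condition, we may take the range of $G$ inside the dense subspace $\operatorname{dom}D$. Then $DG$ is bounded, so $P+G$ also satisfies the hypothesis. We may therefore assume that $P$ is invertible. For $t>0$,
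$$\|(D+tP)s\|^2\ge t^2\|Ps\|^2-2tC\|s\|^2,$$
so $D+tP$ has no kernel when $t$ is large. A bounded perturbation does not change the index of an operator with compact resolvent. Hence $\operatorname{ind}D=0$. ∎

**Lemma 2.** *Let $W$ be a complete Riemannian $K$-manifold with a Clifford bundle $E$ and a connection $\nabla$ on $E$. Let $\Psi:W\to\mathfrak k$ and $\kappa=\kappa_\Psi$. Let $D$ be an odd symmetric operator on $C_c^\infty(W,E)^K$ of the form*
$$D=\sum_jc(e_j)\nabla_{e_j}+R+ic(\lambda),$$
*where $(e_j)$ is an orthonormal frame, $R$ is a bounded bundle map and $\lambda$ is an invariant vector field. Suppose that, outside a compact set, $\kappa\ne0$ and:*

- *(a) $|\nabla(c(\kappa))|\le C|\kappa|$, and $|\nabla_\kappa s|\le C|\kappa||s|$ for all invariant sections $s$;*
- *(b) $\langle\lambda,\kappa\rangle/|\kappa|\to+\infty$ at infinity.*

*Then $D$ is essentially self-adjoint in $L^2(W,E)^K$, and $\operatorname{ind}D=q_K(W,E,Z_\Psi,\Psi)$.*

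*Proof.* Essential self-adjointness follows from the usual cut-off argument. An element $s$ of the domain of the adjoint is locally $H^1$ by ellipticity. Completeness gives invariant compactly supported functions $\chi_n\to1$ with $\sup|d\chi_n|\to0$, and then $\chi_ns\to s$ in the graph norm.

Put $u=\kappa/|\kappa|$. Choose invariant functions with $\chi^2+\psi^2=1$, where $\chi$ has compact support and equals $1$ near the exceptional compact set. Let $F$ be an invariant, odd, symmetric, properly supported pseudodifferential operator with principal symbol $ic(\nu/|\nu|)$. Set
$$P=\chi F\chi+\psi\,ic(u)\,\psi .$$
Outside a compact set, $P$ is a unitary bundle map. On unit covectors its symbol is $ic(\chi^2\nu+\psi^2u)$. On $T_K^*W$ we have $\nu\perp\kappa$, so the linear homotopy from this expression to $ic(\nu+\kappa)$ is invertible outside a compact set. Hence $P$ is Fredholm on $L^2(W,E)^K$, with index $q_K(W,E,Z_\Psi,\Psi)$.

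Let $s\in C_c^\infty(W,E)^K$. Since $[D,\chi]$ and $[D,\psi]$ are bounded,
$$\langle Ds,Ps\rangle=\langle D\chi s,F\chi s\rangle+\langle D\psi s,ic(u)\psi s\rangle+O(\|s\|^2).$$
The operator $FD$ has principal symbol $|\nu|$. By Gårding's inequality, the first term has real part at least $-C\|s\|^2$. For the second term, the Clifford relations give
$$D\,ic(u)+ic(u)D=2\langle\lambda,u\rangle-2i\nabla_u+i\sum_jc(e_j)\nabla_{e_j}(c(u))+i\big(Rc(u)+c(u)R\big).$$
By (a), every term on the right except the first is bounded on invariant sections over $\operatorname{supp}\psi$. Therefore
$$\operatorname{Re}\langle Ds,Ps\rangle\ \ge\ \int_W\psi^2\langle\lambda,u\rangle|s|^2-C\|s\|^2. \tag{1}$$

By (b), the function $\psi^2\langle\lambda,u\rangle$ is bounded below and tends to infinity. The left side of (1) is at most $C\|Ds\|\|s\|$. So a set that is bounded in the graph norm has uniformly small tails, and it is precompact in $L^2$ by ellipticity and Rellich's lemma. Thus $D$ has compact resolvent. By (1), Lemma 1 applies. ∎

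## 3. Separation of variables

Let $X$ be a Riemannian $K$-manifold that is either compact or compact apart from a cylindrical end $\Sigma\times[0,\infty)$, with $\Sigma$ compact. A *model* over $X$ consists of the following data.

- A subbundle $\mathcal O\subset X\times\mathfrak k$ that the map $Y\mapsto Y\cdot x$ embeds isometrically in $TX$. Write $TX=\mathcal H\oplus\mathcal O$, orthogonally.
- A bundle $\mathcal R$, equal to either $0$ or $\mathcal O$.
- A Hermitian bundle $\mathcal N$, with complex structure $I$.
- A Clifford module $E'$, over $TX$ if $\mathcal R=0$ and over $\mathcal H$ if $\mathcal R=\mathcal O$.
- An invariant section $\lambda_X$ of $\mathcal H$.

Everything except $\lambda_X$, including the connections below, is taken translation invariant along the end.

Choose connections on $\mathcal R$, $\mathcal N$ and $E'$ such that
$$\nabla_{Y\cdot x}\text{ is the Lie derivative along }Y\text{ at }x,\qquad\text{for all }Y\in\mathcal O_x. \tag{2}$$
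To achieve this, take any invariant connection and add the one-form that vanishes on $\mathcal H$ and equals the required difference on $\mathcal O$.

Let $\pi:W\to X$ be the total space of $\mathcal R\oplus\mathcal N$, with points $(x,\xi,v)$. The connections give
$$TW=\pi^*(\mathcal H\oplus\mathcal O\oplus\mathcal R\oplus\mathcal N),$$
and hence a complete metric on $W$. If $\mathcal R=\mathcal O$, identify $\mathcal O\oplus\mathcal R$ with $\mathcal R_{\mathbb C}$, taking the orbit directions real and the fibre directions imaginary. Put
$$E=\pi^*\big(E'\otimes\wedge\mathcal R_{\mathbb C}\otimes\wedge\overline{\mathcal N}\big),\qquad \lambda=\lambda_X+\xi\cdot x+Iv,\qquad r=1+|\xi|+|v|.$$
Bundles over $W$ carry pulled-back connections.

Suppose that $W$ arises as a tubular neighbourhood of $X$ in $M$. Pulling back by the fibre scalings with factor $t\in[0,1]$ deforms the metric and Clifford bundle of $M$ into the pull-backs of their restrictions to $X$. By (H), it is therefore enough to match these with the model along $X$.

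With $(e_j)$ an orthonormal frame of $\mathcal H$, define an operator on sections of $E'$ by
$$A=\sum_jc(e_j)\nabla_{e_j}+R+ic(\lambda_X),\qquad R=\tfrac12\sum_j\big(\nabla_{e_j}(c(e_j))+\operatorname{div}(e_j)\,c(e_j)\big).$$
The bounded term $R$ makes $A$ symmetric. The same formula defines a symmetric operator $A_k$ on $E'\otimes\operatorname{Sym}^k\mathcal N$. Its index is always computed on invariant $L^2$ sections.

**Lemma 3.** *Let $\Psi:W\to\mathfrak k$ and $\kappa=\kappa_\Psi$. Suppose that:*

- *(a) $|\Psi|+|\kappa|+|\nabla\kappa|\le Cr$ everywhere, and $|\kappa|\ge r/C$ outside a compact set;*
- *(b) $\langle\lambda,\kappa\rangle/r\to+\infty$ at infinity;*
- *(c) for some $n$, the space $E'_x\otimes\operatorname{Sym}^k\mathcal N_x$ has no nonzero $K_x$-fixed vector when $k>n$ and $x\in X$.*

*Then $q_K(W,E,Z_\Psi,\Psi)=\sum_{k=0}^n\operatorname{ind}A_k$.*

*Proof.* Horizontal transport preserves the volume of the fibres. So the formula for $A$ also defines a symmetric operator on sections of $E$ over $W$. Let $B$ be the Euclidean Dirac operator along the fibres plus $ic(\xi\cdot x+Iv)$, and put $D=A+B$.

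By (2), derivatives along $\mathcal O$ vanish on invariant sections. Hence $D$ has the form required in Lemma 2. The difference between the covariant derivative and the Lie derivative along $Y\in\mathfrak k$ is a bundle map pulled back from $X$, so it is $O(|Y|)$. Thus $|\nabla_\kappa s|\le C|\Psi||s|$ for invariant $s$. By (a) and (b), Lemma 2 applies, and it remains to find $\ker D$.

Take orthonormal real coordinates $\xi_j$ on $\mathcal R_x$ and unitary coordinates $z_j$ on $\mathcal N_x$. Then $B$ is a sum of anticommuting operators, one for each factor $\wedge\mathbb C$ of the exterior algebra:
$$\begin{pmatrix}0&b^*\\ b&0\end{pmatrix},\qquad b=i(\partial_{\xi_j}+\xi_j)\quad\text{or}\quad b=2\partial_{z_j}+\bar z_j .$$
Here $bb^*-b^*b$ equals $2$ or $4$, respectively.

The operator $B$ is invariant under orthogonal changes of the $\xi_j$ and unitary changes of the $z_j$. So it commutes with horizontal derivatives and, being odd, anticommutes with $A$. For compactly supported $s$, it follows that
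$$\|Ds\|^2=\|As\|^2+\|Bs\|^2\ \ge\ \|As\|^2+\sum_b\|bs\|^2+2\|s_{>0}\|^2,$$
where $s_{>0}$ is the part of positive degree in $\wedge\mathcal R_{\mathbb C}\otimes\wedge\overline{\mathcal N}$. By essential self-adjointness, this inequality holds on the whole domain of $D$.

Therefore $\ker D$ consists exactly of the smooth invariant $L^2$ sections
$$s=g(x,v)\,e^{-(|\xi|^2+|v|^2)/2}\qquad\text{with }As=0,$$
where $g$ takes values in $E'$ and is antiholomorphic in $v$. The antiholomorphic polynomials of degree $k$ on $\mathcal N_x$ form $\operatorname{Sym}^k\mathcal N_x$. Since $g(x,\cdot)$ is $K_x$-invariant, (c) shows that its Taylor series stops at degree $n$. The equation $As=0$ says that the coefficient of degree $k$ is killed by $A_k$. Hence $\ker D=\bigoplus_{k\le n}\ker A_k$. ∎

## 4. Proof of Theorem A

### Part 1

Let $p_m$ be the orthogonal projection of $\mathfrak k$ onto $\mathfrak t_m=\mathfrak t\cap\mathfrak k_m$.

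**Lemma 4.** *On a compact subset of $M$, the pair $(\mathfrak t_m,\,p_m\Phi(m))$ takes finitely many values.*

*Proof.* In a linear tubular neighbourhood of an orbit $Tm_0$, only finitely many algebras $\mathfrak t_m$ occur. The radial segment from $m$ to $Tm_0$ is fixed by $\mathfrak t_m$. By the moment map equation, $p_m\Phi$ is constant along it. So $p_m\Phi(m)=p_m\Phi(m_0)$. ∎

Every point of $Z_\Phi$ is conjugate to a point $m$ with $\Phi(m)\in\mathfrak t$. At such a point $\Phi(m)=p_m\Phi(m)$. By Lemma 4, $\Phi(Z_\Phi)$ is a finite union of orbits $K\beta$. Part 1 now follows from excision, together with the homotopy $c(\nu+t\kappa_\Phi)$ when $M$ is compact.

### Part 2

By twisting $E$ with representations and using Frobenius reciprocity, it suffices to compare the invariant parts of the two sides.

*The model.* For $x\in Z'_\beta$ we have $\mathfrak k_x\subset\mathfrak h$. So $Y\mapsto Y\cdot x$ embeds $\mathfrak q$ in $N_x$, and this embedding commutes with $\beta$. Hence $K\times_HM^\beta\to M$ is an immersion along the compact set $K\times_HZ'_\beta$. Applying $\Phi$ shows that it is injective on that set.

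It therefore embeds $K\times_HS$, where $S$ is a small compact $H$-invariant neighbourhood of $Z'_\beta$ in $M^\beta$. We take $S$ with smooth boundary and with $S\cap Z_\Phi=Z'_\beta$. Over $S$ we have an orthogonal splitting $N=\mathfrak q\oplus\mathcal N$ of complex bundles, and the normal bundle of $K\times_HS$ is $K\times_H\mathcal N$.

Deform the metric on the summand $\mathfrak q$ to the metric of $\mathfrak k$. Near $\partial S$, make all data constant in the collar direction, including $\Phi|_S:S\to\mathfrak h$. Then attach a cylindrical end, keeping the name $S$. The vector field $\kappa_S$ of $\Phi|_S$ vanishes only on $Z'_\beta$.

We now have a model over $X=K\times_HS$. We describe it over $S$ and extend it by equivariance:
$$\mathcal H=TS,\quad \mathcal O=\mathfrak q,\quad \mathcal R=0,\quad I=J_\beta,\quad E'=E_\beta\otimes\wedge\overline{\mathfrak q},\quad \lambda_X=\rho\,\kappa_S .$$
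Here $\rho\ge1$ is an invariant function tending to infinity along the end.

*The map $\Psi$.* For $x\in S$, put $\Psi(x,v)=\Phi(x)+\tau\beta$, with $\tau>0$ a constant. For any $Y\in\mathfrak k$, the vector $Y\cdot(x,v)$ has horizontal part $Y\cdot x$. Its vertical part is linear in $v$ and is $O(|Y||v|)$. Thus $\kappa_\Psi$ has horizontal part $\kappa_S$ and vertical part $\tau\beta v+O(|v|)$. Since $\langle\beta v,J_\beta v\rangle\ge|v|^2/C$, we can fix $\tau$ so large that
$$|\kappa_\Psi|^2\ge|\kappa_S|^2+|v|^2,\qquad \langle\lambda,\kappa_\Psi\rangle\ge\rho|\kappa_S|^2+|v|^2 .$$
Together with translation invariance, these bounds give (a) and (b) of Lemma 3. Condition (c) holds because the weights of $\beta$ on $\operatorname{Sym}^k\mathcal N$ are at least $k/C$.

Near $Z'_\beta$, the map $(1-t)\Phi+t\Psi$ is close to $(1+t\tau)\beta$, uniformly in $t\in[0,1]$. So its vector field has nonzero vertical part when $v\ne0$. When $v=0$, that vector field equals $\kappa_S$. By (H) and Lemma 3,
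$$q_K(M,E,Z_\beta,\Phi)=\sum_k\operatorname{ind}A_k .$$

*Conclusion.* The $K$-invariant sections over $K\times_HS$ are the $H$-invariant sections over $S$, with the same $L^2$ norm up to a constant. On $S$, the operator $A_k$ satisfies the hypotheses of Lemma 2 for the group $H$. Hence
$$\operatorname{ind}A_k=q_H\big(S,\ E_\beta\otimes\wedge\overline{\mathfrak q}\otimes\operatorname{Sym}^k\mathcal N,\ Z'_\beta,\ \Phi\big).$$
The identity $\operatorname{Sym}\mathfrak q\otimes\wedge\mathfrak q=1$ gives $\operatorname{Sym}\mathcal N=\operatorname{Sym}N\otimes\wedge\mathfrak q$ as virtual bundles, degree by degree. Substituting this proves Part 2. All the sums involved are finite, because a bundle over $S$ on which $\beta$ has only positive weights has no nonzero invariant sections.

### Part 3

Let $X=\Phi^{-1}(0)$. If $Y\cdot x=0$ at a point $x\in X$, then $d\langle\Phi,Y\rangle=0$ there, so $Y=0$. Thus $K$ acts locally freely on $X$. A retraction onto $X$, together with $\Phi$, identifies a neighbourhood of $X$ in $M$ with one in $X\times\mathfrak k$, in such a way that $\Phi(x,\xi)=\xi$.

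After deforming the metric, this is the model with
$$\mathcal R=\mathcal O=X\times\mathfrak k,\qquad \mathcal N=0,\qquad \lambda_X=0,\qquad E'=E_{\rm red}\otimes V^*.$$
For $\Psi=\xi$, condition (2) gives $\kappa_\Psi=\lambda=\xi\cdot x$. Lemma 3 applies with $n=0$, so the multiplicity of $V$ is $\operatorname{ind}A_0$. On invariant sections, $A_0$ is a Dirac operator of the orbifold $X/K$. This proves Theorem A. ∎

## 5. Proof of Theorem B

In this section $M$ is compact, connected and symplectic, with metric $\Omega(\cdot,J\cdot)$, and $E=\wedge_JTM\otimes L$. In Lemmas 5 and 6, the line bundle $L$ need not be a moment bundle.

### The zero level

**Lemma 5.** *Suppose that $0$ is a quasi-regular value, and that $\mathfrak k_x$ acts trivially on $L_x$ for all $x\in X=\Phi^{-1}(0)$. Then*
$$q_K(M,E,X,\Phi)=RR(M_0,\,L|_X/K).$$

*Proof.* The local normal form [GS2] identifies a neighbourhood of the orbit of $x\in X$ with a neighbourhood of the zero section in $K\times_{K_x}(\mathfrak k_x^\perp\times U)$, where $U=(\mathfrak k\cdot x)^\Omega/\mathfrak k\cdot x$. In it,
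$$\Phi[k,\xi,v]=k(\xi+\phi(v)),$$
where $\phi(v)\in\mathfrak k_x$ is defined by $\langle\phi(v),Y\rangle=\frac12\Omega(Yv,v)$ for $Y\in\mathfrak k_x$.

Quasi-regularity forces the cone $\phi^{-1}(0)$ to equal the fixed subspace $U^{\mathfrak k_x}$. So $X$ is a submanifold, and there are orthogonal splittings
$$TX=\mathcal H\oplus\mathcal O,\qquad TM|_X=\mathcal H\oplus(\mathcal O\oplus J\mathcal O)\oplus\mathcal N .$$
Here $\mathcal O_x=\mathfrak k_x^\perp\cong\mathfrak k\cdot x$ and $\mathcal H_x\cong U^{\mathfrak k_x}$. Both $\mathcal H$ and $\mathcal N$ are $J$-invariant, and $|\phi(v)|\ge|v|^2/C$ on $\mathcal N$.

By changing $J$ on $\mathcal O\oplus J\mathcal O$, we may assume that $\mathcal O\to TX$ is isometric. We obtain the model with
$$\mathcal R=\mathcal O,\qquad I=-J,\qquad \lambda_X=0,\qquad E'=\wedge_J\mathcal H\otimes L .$$

Let $\alpha$ be the one-form on $W$ dual to $\xi\cdot x+\frac12Iv$. The closed form $\pi^*(\Omega|_X)-d\alpha$ agrees with $\Omega$ on $TM|_X$. Its moment map at $w\in W$ is $Y\mapsto\alpha(Y\cdot w)$, which by (2) is $\xi+\phi(v)$. The equivariant Darboux–Weinstein theorem [GS2] says that two symplectic forms agreeing on $TM|_X$ are isomorphic near $X$, by a map whose derivative along $X$ is the identity. So we may assume that $\Phi=\xi+\phi(v)$ near $X$.

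For $t\in[0,1]$, put
$$\phi_t=\frac{\phi(v)}{1+t|v|^2},\qquad \Psi_t=\xi+\phi_t .$$
The field $\kappa_{\Psi_t}$ has horizontal part $\xi\cdot x$ and vertical part $([\phi_t,\xi],\phi_tv)$. Therefore
$$\langle\lambda,\kappa_{\Psi_t}\rangle=|\xi|^2+\frac{2|\phi(v)|^2}{1+t|v|^2}.$$
This is positive off $X$, so (H) lets us replace $\Phi$ by $\Psi_1$. For $t=1$ it is at least $r^2/C$ outside a compact set. Moreover $|\lambda|\le r$, and $\phi_1$ is bounded with bounded derivative. Thus (a) and (b) of Lemma 3 hold.

We check (c) with $n=0$ by the argument of Kempf and Ness [KN]. Since $\mathfrak k_x$ acts trivially on $E'_x$, a failure of (c) would give a nonzero $\mathfrak k_x$-invariant $J$-holomorphic polynomial $g$ on $\mathcal N_x$, homogeneous of positive degree. Let $v$ be a point of $\{g=1\}$ nearest to $0$. This level set is preserved by $\exp(tJY)$ for $Y\in\mathfrak k_x$. Hence $\langle JYv,v\rangle=0$ for all such $Y$, which means $\phi(v)=0$. This is impossible because $v\ne0$.

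Lemma 3 now gives $q_K(M,E,X,\Phi)=\operatorname{ind}A_0=RR(M_0,L|_X/K)$. ∎

### The other levels

**Lemma 6.** *Suppose that for every $\beta\ne0$ and $m\in Z'_\beta$, the weight $w_L$ of $\beta$ on $L_m$ is nonnegative. If $0\notin\Phi(M)$, suppose that it is positive. Then $q_K(M,E,Z_\beta,\Phi)=0$ for all $\beta\ne0$.*

*Proof.* Fix $m\in Z'_\beta$. Split $N=N_+\oplus N_-$, where $J=\pm J_\beta$ on $N_\pm$. Up to a shift of grading,
$$E_\beta=\wedge_JTM^\beta\otimes L\otimes\det N_+ .$$
Write $\sigma(\cdot)$ for the sum of the weights of $\beta$. Every weight of $\beta$ on $E_\beta\otimes\operatorname{Sym}N\otimes\wedge\mathfrak q\otimes\wedge\overline{\mathfrak q}$ near $m$ is at least
$$w_L+\sigma(N_+)-\sigma(\mathfrak q). \tag{3}$$
By Theorem A(2), it suffices to show that (3) is positive.

The Hessian of $\langle\Phi,\beta\rangle$ at $m$ is $h(u)=\Omega(\beta u,u)$. It is negative definite on $N_+$ and positive definite on $N_-$. It is also negative definite on $\mathfrak q\cdot m$, because $h(Y\cdot m)=-|[\beta,Y]|^2$. So the projection $\mathfrak q\cdot m\to N_+$ is injective, and it commutes with $\beta$. Hence $\sigma(N_+)\ge\sigma(\mathfrak q)$. This settles the case $0\notin\Phi(M)$.

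Assume now that $0\in\Phi(M)$. Put $f=|\Phi|^2/2$. Its critical set is $Z_\Phi$, and its Hessian at $m$ is $h(u)+|d\Phi(u)|^2$. There are two cases.

*Case 1: $\dim N_+>\dim\mathfrak q$.* Then (3) is positive, as required. Note also that $d\Phi$ commutes with $\beta$ and so maps $N_+$ into $\mathfrak q$. Its kernel in $N_+$ has real dimension at least $2$. Hence the Hessian of $f$ has at least two negative eigenvalues.

*Case 2: $\dim N_+=\dim\mathfrak q$.* Consider the submanifold $\exp(N_-)$ near $m$. The function $\langle\Phi,\beta\rangle$ equals $|\beta|^2$ on $M^\beta$ near $m$, is critical there, and has positive definite Hessian on $N_-$. So $\langle\Phi,\beta\rangle\ge|\beta|^2$, and hence $|\Phi|\ge|\beta|$, on $\exp(N_-)$ near $m$. This submanifold is transverse to the orbit $Km$, so its $K$-translates fill a neighbourhood of $m$. Thus $m$ is a local minimum of $f$.

It remains to exclude Case 2, by showing that every local minimum of $f$ is global. We have seen that each critical point is either a local minimum or has at least two negative Hessian eigenvalues. In particular, the local minima form a closed set. Let $\ell$ be the largest value of $f$ on that set.

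Let $\ell'>\ell$ be a regular value. A $C^2$-small perturbation makes $f$ a Morse function above the level $\ell'$, with all critical points there of index at least $2$. So $M$ is obtained from $\{f\le\ell'\}$ by attaching cells of dimension at least $2$, and $\{f\le\ell'\}$ is connected. Letting $\ell'$ decrease to $\ell$, we find that $\{f\le\ell\}$ is connected.

The local minima at level $\ell$ form a nonempty open and closed subset of $\{f\le\ell\}$, so they fill it. Hence $\ell=\min f=0$, and Case 2 does not occur. ∎

### The shift

Put $\eta_m=p_m(\Phi(m)-\mu)$. By Lemma 4, $\eta_m$ takes finitely many values. Choose $\varepsilon>0$ smaller than every nonzero $|\eta_m|$. Take it also so small that each root not vanishing at $\mu$ keeps its sign on the $\varepsilon$-ball about $\mu$. Let $a\in\mathfrak t$ satisfy $|a-\mu|<\varepsilon$.

Then $K_a\subset K_\mu$, and $a$ and $\mu$ lie in a common closed Weyl chamber. Let $(Ka)^-$ be the orbit $Ka$ with the opposite symplectic form. Under these conditions, the Borel–Weil–Bott theorem gives
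$$RR_K\big((Ka)^-,K\times_{K_a}\mathbb C_{-\mu}\big)=V_\mu^* .$$
So $m_\mu$ is the invariant part of $RR_K(\tilde M,\tilde L)$, where
$$\tilde M=M\times(Ka)^-,\qquad \tilde L=L\boxtimes(K\times_{K_a}\mathbb C_{-\mu}),\qquad \tilde\Phi(m,ka)=\Phi(m)-ka .$$

Suppose that $\mu\notin\Phi(M)$, and take $a=\mu$. Then $\tilde\Phi^{-1}(0)$ is empty, and $\tilde L$ is a moment bundle, so $w_{\tilde L}=|\beta|^2>0$. Theorem A(1) and Lemma 6 give $m_\mu=0$.

Now let $a$ be a quasi-regular value. Suppose that $Y\in\mathfrak k$ fixes a point of $\tilde M$. Conjugating first by $K$ and then by $K_a$, we may assume that the point is $(m,a)$ and that $Y\in\mathfrak t_m$. The weight of $Y$ on $\tilde L$ is then $\langle\eta_m,Y\rangle$, and
$$p_m\tilde\Phi(m,a)=\eta_m+p_m(\mu-a).$$
This has two consequences.

- If $Y=\tilde\Phi(m,a)$, then $Y=\eta_m+p_m(\mu-a)$. Its weight is at least $|\eta_m|(|\eta_m|-\varepsilon)\ge0$. So Lemma 6 applies to $\tilde M$.
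- If $\tilde\Phi(m,a)=0$, then $|\eta_m|<\varepsilon$, so $\eta_m=0$. Thus stabilizer algebras act trivially on $\tilde L$ over $\tilde\Phi^{-1}(0)=K\times_{K_a}\Phi^{-1}(a)$. So $L_{a,\mu}$ is an orbifold line bundle, and Lemma 5 applies to $\tilde M$.

Combining these with Theorem A(1), we obtain
$$m_\mu=q_K\big(\tilde M,\ \wedge_JT\tilde M\otimes\tilde L,\ \tilde\Phi^{-1}(0),\ \tilde\Phi\big)=RR(M_a,L_{a,\mu}).$$
This proves Theorem B. ∎

## References

- [A] M. F. Atiyah, *Elliptic Operators and Compact Groups*, Lecture Notes in Math. 401, Springer, 1974.
- [B] M. Braverman, Index theorem for equivariant Dirac operators on noncompact manifolds, *K-Theory* 27 (2002).
- [CS] A. Connes and G. Skandalis, The longitudinal index theorem for foliations, *Publ. RIMS* 20 (1984).
- [GS1] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations, *Invent. Math.* 67 (1982).
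- [GS2] V. Guillemin and S. Sternberg, *Symplectic Techniques in Physics*, Cambridge University Press, 1984.
- [KN] G. Kempf and L. Ness, The length of vectors in representation spaces, in Lecture Notes in Math. 732, Springer, 1979.
- [Ki] F. Kirwan, *Cohomology of Quotients in Symplectic and Algebraic Geometry*, Princeton University Press, 1984.
- [Ku] D. Kucerovsky, The KK-product of unbounded modules, *K-Theory* 11 (1997).
- [L] Y. Loizides, Quasi-polynomials and the singular $[Q,R]=0$ theorem, *SIGMA* 15 (2019), 090.
- [LRS] Y. Loizides, R. Rodsphon and Y. Song, A KK-theoretic perspective on deformed Dirac operators, arXiv:1907.06150.
- [M] E. Meinrenken, Symplectic surgery and the Spin$^c$-Dirac operator, *Adv. Math.* 134 (1998).
- [MS] E. Meinrenken and R. Sjamaar, Singular reduction and quantization, *Topology* 38 (1999).
- [P] P.-E. Paradan, Localization of the Riemann–Roch character, *J. Funct. Anal.* 187 (2001).
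- [PV] P.-E. Paradan and M. Vergne, Witten non abelian localization for equivariant K-theory, and the $[Q,R]=0$ theorem, arXiv:1504.07502.
- [R] R. Rodsphon, A KK-theoretic perspective on quantization commutes with reduction, arXiv:2011.00643.
- [S] Y. Song, A K-homological approach to the quantization commutes with reduction problem, arXiv:1404.4840.
- [SV] A. Szenes and M. Vergne, $[Q,R]=0$ and Kostant partition functions, arXiv:1006.4149.
- [TZ1] Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin–Sternberg, *Invent. Math.* 132 (1998).
- [TZ2] Y. Tian and W. Zhang, Quantization formula for singular reductions, arXiv:dg-ga/9706010.
- [W] E. Witten, Two dimensional gauge theories revisited, *J. Geom. Phys.* 9 (1992).
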